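# A short proof of the variable exponent estimates for the Hodge Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balci, Sil and Surnachev proved existence and regularity in variable exponent Sobolev spaces for the Hodge Laplacian with tangential boundary data, on compact manifolds of class $C^{1,1}$ or higher. We give a short proof of their theorem, with the same hypotheses and the same dependence of constants. We invert only the first-order operator $d+\delta$, using reflection, Neumann series and a dimension count. An explicit formula then solves the second-order problem, and its regularity follows from one commutation identity.

## 1. Introduction

### Notation and statement

Let $M$ be a compact Riemannian $n$-manifold with boundary $bM$, not necessarily orientable. It is *of class $C^{k+1,1}$*, $k\ge0$, if its transition maps are $C^{k+1,1}$ and its metric is $C^{k,1}$. As in [BSS], a form is a sum of ordinary and twisted forms of all degrees. In a chart it is a pair of $\Lambda\mathbb R^n$-valued functions, and we apply our local constructions to each of the two.

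The exponent $p$ satisfies

$$1<p_-\le p(x)\le p_+<\infty,\qquad |p(x)-p(y)|\le \frac{c_{\log}}{\log\bigl(e+\operatorname{dist}(x,y)^{-1}\bigr)}.\tag{1}$$

Write $X^k=W^{k,p(\cdot)}(M,\Lambda)$, with norm $\|\cdot\|_k$, so that $X^0=L^{p(\cdot)}$. Constants $C$ depend only on $p_-,p_+,c_{\log},M$ and the order of differentiability.

The tangential and normal parts of $u$ on $bM$ are $\mathbf tu$ and $\mathbf nu$. A subscript $T$ on a space imposes $\mathbf tu=0$. This condition does not involve the metric. In *any* boundary chart it says that the coefficients $u_J$ of $u=\sum u_J\,dx^J$ with $n\notin J$ have zero trace on $\{x_n=0\}$. With $\nu$ the outer unit conormal, put

$$(u,v)=\int_M\langle u,v\rangle\,dV,\qquad [u,v]=\int_{bM}\langle\nu\wedge u,v\rangle\,d\sigma,\qquad \mathcal H=\{h\in W^{1,2}_T: dh=\delta h=0\}.$$

The problem is

$$(d\delta+\delta d)\omega=\eta\ \text{ in } M,\qquad \mathbf t\omega=\mathbf t\varphi,\quad \mathbf t\delta\omega=\mathbf t\psi\ \text{ on } bM.\tag{2}$$

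A *weak solution* is a form $\omega\in\varphi+X^1_T$ such that

$$(d\omega,d\zeta)+(\delta\omega,\delta\zeta)=(\eta-d\psi,\zeta)+(\psi,\delta\zeta)\qquad\text{for all }\zeta\in\mathrm{Lip}_T.\tag{3}$$

**Theorem 1** (Balci–Sil–Surnachev). *Let $M$ be of class $C^{1,1}$. Let $\eta\in X^0$ and $\varphi,\psi\in X^1$ satisfy $(\eta,h)=[\psi,h]$ for all $h\in\mathcal H$. Then (2) has a weak solution $\omega$ with the following properties, for every integer $s\ge0$.*

**(i)** $\|\omega\|_1\le C(\|\eta-d\psi\|_0+\|\varphi\|_1+\|\psi\|_0)$.

**(ii)** *Suppose that $M$ is $C^{s+1,1}$, $\eta\in X^s$ and $\psi,d\varphi\in X^{s+1}$. Then $\alpha=\delta\omega$ and $\beta=d\omega$ lie in $X^{s+1}$, and*

$$\|\alpha\|_{s+1}\le C(\|\eta-d\psi\|_s+\|\psi\|_{s+1}),\qquad \|\beta\|_{s+1}\le C(\|\eta-d\psi\|_s+\|d\varphi\|_{s+1}).$$

*Moreover, for all $\zeta\in\mathrm{Lip}_T$,*

$$\begin{gathered} d\alpha+\delta\beta=\eta,\qquad \mathbf t\alpha=\mathbf t\psi,\qquad \mathbf t\beta=\mathbf td\varphi,\\ (d\alpha,d\zeta)=(\eta,d\zeta),\qquad(\delta\beta,\delta\zeta)=(\eta-d\psi,\delta\zeta).\end{gathered}\tag{4}$$

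**(iii)** *Suppose, in addition to the hypotheses of (ii), that $M$ is $C^{s+2,1}$ and $\varphi\in X^{s+2}$. Then $\omega\in X^{s+2}$, it solves (2) almost everywhere and in the sense of traces, and*

$$\|\omega\|_{s+2}\le C(\|\eta\|_s+\|\varphi\|_{s+2}+\|\psi\|_{s+1}).$$

This contains the whole main theorem of [BSS], stated there in §1.3 and as Theorem 5.4. Its first part is (i) and (ii) with $s=0$. Its second part is (ii) and (iii).

### Earlier work

For constant $p$, the theory is developed in Morrey [Mo, Ch. 7], Schwarz [Sc], Iwaniec–Scott–Stroffolini [ISS] and Sil [Si], under various smoothness assumptions. Li [Li] gives another proof of the $L^p$ Gaffney inequality. For variable $p$, the scalar estimates are due to Diening and Růžička [DR].

The only earlier proof of Theorem 1 that we know is in [BSS]. It starts from the $L^2$ variational theory and Gaffney's inequality. It then represents solutions of the second-order system by half-space potentials in Morrey's admissible coordinates, raises their integrability by iteration, and approximates the data. Dimension two needs modified potentials. Statement (ii) on $C^{1,1}$ manifolds needs a second regularity argument, for very weak solutions [BSS, §7.8]. First-order systems are solved afterwards, as an application.

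### What is new

Our contribution is the proof. It reverses that order and needs none of the steps just listed. Put $D=d+\delta$. We prove the following directly, by one argument for all $k\ge0$ and all $n$.

**Theorem 2.** *Let $M$ be of class $C^{k+1,1}$. Then $\mathcal H$ is finite-dimensional and lies in $W^{k+1,r}$ for every $r<\infty$. Put $Hf=\sum_i(f,h_i)h_i$, where $(h_i)$ is an orthonormal basis of $\mathcal H$. For every $f\in X^k$ there is a unique $Sf\in X^{k+1}_T$ with*

$$DSf=f-Hf,\qquad HSf=0.$$

*Moreover, $\|Sf\|_{k+1}\le C\|f\|_k$ and $\|Hf\|_{k+1}\le C\|f\|_0$.*

Theorem 1 then follows from the explicit formula (12) and the identity $dS=S\delta$. No result on elliptic boundary value problems is assumed, even for $p=2$, and no result of [BSS] is used. Our input from harmonic analysis is the boundedness of the maximal operator and of Mikhlin multipliers on $L^{p(\cdot)}(\mathbb R^n)$. The proof in [BSS] likewise starts from the maximal and Calderón–Zygmund theorems on that space.

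The individual devices are known. Inversion with a large parameter is the method of Agranovich and Vishik [AV]. Hodge theory is approached through first-order operators in [AM] and [MM]. Reflection of forms in a half-space is standard; see [Ga], [Li] and [BSS]. Proving regularity of a kernel by comparing dimensions is a familiar argument in Fredholm theory. Finally, $dS=S\delta$ is a first-order version of the classical commutation of Green's operator with $d$ and $\delta$.

## 2. Tools

We use freely the elementary properties of $L^{p(\cdot)}$ [DHHR, Ch. 3], Rellich's theorem for $W^{1,1}$, and basic Fredholm theory. Put $q=\min\{p_-,(p_+)'\}$. Then $q\le2\le q'$, and on $M$

$$W^{k,q'}\subset X^k\subset W^{k,q},\tag{5}$$

with embedding constants at most $C$.

### Two Euclidean facts

Call an exponent on $\mathbb R^n$ *regular* if it satisfies (1) and is constant outside a ball. For a regular exponent:

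**(A)** The Hardy–Littlewood maximal operator $\mathcal M$ is bounded on $L^{p(\cdot)}(\mathbb R^n)$ [DHHR, Theorem 4.3.8].

**(B)** Let $m$ be smooth, with $|\partial^\mu m(\xi)|\le C_\mu(1+|\xi|)^{-|\mu|}$ for all $\mu$. Then the Fourier multipliers with symbols $m(\xi/\lambda)$ are bounded on $L^{p(\cdot)}(\mathbb R^n)$, uniformly in $\lambda>0$; see [CFMP].

The bounds depend only on $n$, the constants in (1), the ball and $m$.

To confirm this dependence in (B), we recall Rubio de Francia's extrapolation argument. By the weighted Mikhlin theorem [KW], such a multiplier $T$ is bounded on $L^2(w)$ for $w\in A_2$, with a bound controlled by $m$ and $[w]_{A_2}$. By dilation, the bound is independent of $\lambda$. Let $A$ bound $\mathcal M$ on both $L^{p(\cdot)}$ and $L^{p'(\cdot)}$. For nonzero $f\in C_c^\infty$ and $g\in L^{p'(\cdot)}$, put

$$F=\sum_{j\ge0}(2A)^{-j}\mathcal M^j|f|,\qquad G=\sum_{j\ge0}(2A)^{-j}\mathcal M^j|g|.$$

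Since $\mathcal MF\le2AF$ and $\mathcal MG\le2AG$, we have $[G/F]_{A_2}\le4A^2$. Hence

$$\int|Tf||g|\le\Bigl(\int|Tf|^2\,\frac GF\Bigr)^{1/2}\Bigl(\int FG\Bigr)^{1/2}\le C\int FG\le C\|f\|_{L^{p(\cdot)}}\|g\|_{L^{p'(\cdot)}},$$

and (B) follows by duality and density.

### Charts

For each $z\in M$ fix a chart sending $z$ to $0$. It is modelled on $\Omega=\mathbb R^n$ if $z$ is interior, and on $\Omega=\mathbb R^n_+$ if $z\in bM$. After a linear change of coordinates preserving $\Omega$, the metric is Euclidean at $0$.

Transfer $p$ to the chart, reflect it evenly in $x_n$ if $z\in bM$, and multiply $p-p_-$ by a fixed radial cutoff. This gives a regular exponent on $\mathbb R^n$, with constants controlled by (1) and the chart. We shrink the chart so that this exponent agrees with $p$ on it. The charts do not depend on $p$.

### Integration by parts

Let $1<r<\infty$, $u\in W^{1,r}$ and $v\in W^{1,r'}$. Stokes' theorem for $u\wedge *v$ gives $(du,v)=(u,\delta v)+[u,v]$. Moreover,

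$$\mathbf tu=0\quad\Longrightarrow\quad (du,v)=(u,\delta v)\quad\text{and}\quad(du,\delta v)=0.\tag{6}$$

For the last identity, we may assume that $u,v$ are homogeneous and that $u$ is supported in a chart. Then $(du,\delta v)=\pm\int du\wedge dw$, where $w=*v$ lies in $W^{1,r'}$ because the metric is Lipschitz. If $w$ is smooth in the chart, this integral equals $\int_{bM}u\wedge dw=0$. The general case follows by approximating $w$ in $W^{1,r'}$.

By (6), $(Du,v)=(u,Dv)$ whenever $\mathbf tu=\mathbf tv=0$. Also $\|Du\|_{L^2}^2=\|du\|_{L^2}^2+\|\delta u\|_{L^2}^2$ on $W_T^{1,2}$. Thus $\mathcal H$ is the kernel of $D$ on $W^{1,2}_T$.

### Ehrling's inequality

**Lemma 3.** *Let $M$ be $C^{k+1,1}$. For every $\varepsilon>0$ and $u\in X^{k+1}$,*

$$\|u\|_k\le\varepsilon\|u\|_{k+1}+C_\varepsilon\|u\|_{W^{k,1}}.$$

*The inclusion $X^{k+1}\subset X^k$ is compact.*

*Proof.* By a partition of unity, assume that $u$ is supported in a chart. Let $v$ be a derivative of order at most $k$ of a coefficient of $u$, reflected evenly in the boundary case. Average the identity $v(x)=v(x+y)-\int_0^1y\cdot\nabla v(x+\tau y)\,d\tau$ over $|y|<\varepsilon$. This gives

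$$|v|\le C\varepsilon^{-n}\|v\|_{L^1}+\varepsilon\,\mathcal M(\nabla v)\quad\text{a.e.}$$

Take norms over the chart, apply (A), and rename $\varepsilon$.

A bounded sequence in $X^{k+1}$ has a subsequence converging in $W^{k,1}$, by Rellich's theorem. The inequality makes that subsequence Cauchy in $X^k$. ∎

## 3. Inverting $D$

In this section $M$ is of class $C^{k+1,1}$. Let $\gamma$ act as $(-1)^j$ on forms of degree $j$. We first find a right inverse of $D+\lambda\gamma$ for large $\lambda$.

For $\lambda\ge1$ use the norms

$$\|u\|_{k,\lambda}=\sum_{j=0}^k\lambda^{k-j}\|u\|_j,$$

both on $M$ and on $\Omega$. On $\Omega$ we take $\|u\|_j=\sum_{|\mu|\le j}\|\partial^\mu u\|_{L^{p(\cdot)}(\Omega)}$. There we have, uniformly in $\lambda$,

$$\|u\|_{k+1,\lambda}\simeq\lambda\|u\|_{k,\lambda}+\sum_{j=1}^n\|\partial_ju\|_{k,\lambda}.\tag{7}$$

For a matrix function $a\in W^{k,\infty}(\Omega)$, the Leibniz rule gives

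$$\|au\|_{k,\lambda}\le\bigl(\|a\|_{L^\infty}+C\lambda^{-1}\|a\|_{W^{k,\infty}}\bigr)\|u\|_{k,\lambda}.\tag{8}$$

For the Euclidean metric, $D$ is the operator

$$D_0=\sum_{j=1}^n c_j\partial_j,\qquad c_ju=dx^j\wedge u-dx^j\lrcorner\,u.$$

Here $c_ic_j+c_jc_i=-2\delta_{ij}$ and $c_j\gamma=-\gamma c_j$. Hence $(D_0+\lambda\gamma)^2=\lambda^2-\sum_j\partial_j^2$.

**Lemma 4.** *Let $p$ be a regular exponent, even in $x_n$ if $\Omega=\mathbb R^n_+$. Then $D_0+\lambda\gamma$ has a linear right inverse $R_0:X^k(\Omega)\to X_T^{k+1}(\Omega)$, and*

$$\|R_0f\|_{k+1,\lambda}\le C\|f\|_{k,\lambda}\qquad\text{uniformly in }\lambda\ge1.$$

*Proof.* First let $k=0$. On tempered distributions on $\mathbb R^n$, the operator $D_0+\lambda\gamma$ is invertible. Its inverse has symbol $\lambda^{-1}m(\xi/\lambda)$, where

$$m(\xi)=\frac{i\sum_j\xi_jc_j+\gamma}{1+|\xi|^2}.$$

Applying (B) to the entries of $m$ and $\xi_jm$ proves the estimate for $\Omega=\mathbb R^n$.

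For $\Omega=\mathbb R^n_+$, let $\rho(x',x_n)=(x',-x_n)$. Extend $f$ to a form $\tilde f$ with $\rho^*\tilde f=-\tilde f$. That is, extend $f_J$ oddly if $n\notin J$ and evenly if $n\in J$. Put

$$u=(D_0+\lambda\gamma)^{-1}\tilde f\in X^1(\mathbb R^n).$$

Since $\rho^*$ commutes with $D_0$ and $\gamma$, we have $\rho^*u=-u$. The coefficients $u_J$ with $n\notin J$ are therefore odd, so they have zero trace. Define $R_0f=u|_\Omega$.

For $k\ge1$ we use induction, in both cases at once. Put $u=R_0f$. For $j<n$, the derivative $\partial_j$ commutes with the extension and with the multiplier, so $\partial_ju=R_0\partial_jf$. The induction hypothesis and (7) give

$$\lambda\|u\|_{k,\lambda}+\sum_{j<n}\|\partial_ju\|_{k,\lambda}\le C\|f\|_{k,\lambda}.$$

The equation gives the remaining derivative:

$$\partial_nu=-c_n\Bigl(f-\lambda\gamma u-\sum_{j<n}c_j\partial_ju\Bigr).$$

So $\partial_nu$ lies in $X^k(\Omega)$ and obeys the same bound. Now apply (7). ∎

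**Lemma 5.** *There is $\lambda\in[1,C]$ such that $D+\lambda\gamma:X_T^{k+1}\to X^k$ has a linear right inverse $R$ of norm at most $C$.*

*Proof.* Since $\delta=\pm *d\,*$ in each degree, in the chart at $z$ we have

$$D-D_0=\sum_ja_j\partial_j+b,\qquad a_j\in C^{k,1},\quad a_j(0)=0,\quad b\in W^{k,\infty}.$$

Let $\theta_z$ be a smooth cutoff in the chart, with $0\le\theta_z\le1$ and $\theta_z=1$ near $0$. Regard $E_z=\theta_z(D-D_0)$ as an operator on $\Omega$. By (7), (8) and Lemma 4,

$$\|E_zR_0f\|_{k,\lambda}\le\Bigl(C_z\sum_j\|\theta_za_j\|_{L^\infty}+\frac{C_{z,\theta_z}}\lambda\Bigr)\|f\|_{k,\lambda},$$

where $C_z$ does not depend on $\theta_z$. Fix $\theta_z$ with support so small that the first term in the bracket is at most $1/4$. For all large $\lambda$ the bracket is then at most $1/2$. Thus

$$R_z=R_0(I+E_zR_0)^{-1}$$

is a right inverse of $D_0+E_z+\lambda\gamma$. It takes values in $X^{k+1}_T(\Omega)$ and satisfies the estimate of Lemma 4 with twice the constant. In particular, $(D+\lambda\gamma)R_zf=f$ wherever $\theta_z=1$.

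Choose finitely many points $z$ and functions $\chi_z\in C^{k+1,1}(M)$ with $\sum_z\chi_z^2=1$ and $\theta_z=1$ on $\operatorname{supp}\chi_z$. Define

$$Uf=\sum_z\chi_zR_z(\chi_zf)\in X^{k+1}_T.$$

Then

$$(D+\lambda\gamma)U=I+K,\qquad Kf=\sum_z(D\chi_z-\chi_zD)R_z(\chi_zf).$$

The commutator $D\chi_z-\chi_zD$ is the map $u\mapsto d\chi_z\wedge u-d\chi_z\lrcorner\,u$, which is multiplication by a $C^{k,1}$ matrix. Therefore

$$\|Kf\|_{k,\lambda}\le C\sum_z\|R_z(\chi_zf)\|_{k,\lambda}\le\frac C\lambda\sum_z\|R_z(\chi_zf)\|_{k+1,\lambda}\le\frac C\lambda\|f\|_{k,\lambda}.$$

Fix $\lambda$ large enough for the finitely many charts, and so that $C/\lambda\le1/2$. Take $R=U(I+K)^{-1}$. Every choice depended on $p$ only through the constants in (1). ∎

### Proof of Theorem 2

Let $N(p)$ be the kernel of $D:X_T^{k+1}\to X^k$, and let $c(p)$ be the codimension of its range.

*Step 1: a dimension inequality.* We have $DR=I-\lambda\gamma R$, and $\lambda\gamma R$ is compact on $X^k$ by Lemma 3. By the Fredholm alternative, $\operatorname{codim}\operatorname{ran}(DR)=\dim\ker(DR)<\infty$. The range of $D$ contains that of $DR$, and $R$ maps $\ker(DR)$ injectively into $N(p)$. Hence

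$$c(p)<\infty,\qquad c(p)\le\dim N(p).\tag{9}$$

This holds for every exponent of the type (1), and in particular for constant exponents.

*Step 2: the kernel.* Let $N$ be the kernel of $D$ on $W_T^{1,q}$. By (5) and $q\le2\le q'$, both $N(p)$ and $\mathcal H$ lie between $N(q')$ and $N$.

Each nonzero $h\in N$ defines a nonzero functional $(\,\cdot\,,h)$ on $W^{k,q'}$. By (6), this functional vanishes on $DW_T^{k+1,q'}$. So (9) gives

$$\dim N\le c(q')\le\dim N(q'),\qquad c(q')<\infty.$$

Therefore $N(q')=N(p)=\mathcal H=N$.

Thus $\mathcal H$ is a finite-dimensional subspace of $W^{k+1,q'}$, and (5) gives $\|Hf\|_{k+1}\le C\|f\|_0$. Taking $p\equiv r$ shows that $\mathcal H\subset W^{k+1,r}$ for every $1<r<\infty$.

*Step 3: the range.* By (6), $DX_T^{k+1}$ is contained in $\{f\in X^k:Hf=0\}$. The latter space has codimension $\dim\mathcal H$, while $c(p)\le\dim\mathcal H$ by (9). So the two spaces coincide. This proves that $Sf$ exists and is unique, and that $D$ is Fredholm of index zero.

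*Step 4: the constant.* The compact perturbation $D+\lambda\gamma$ also has index zero. It is onto, so it is bijective with inverse $R$. Thus every $u\in X^{k+1}_T$ satisfies $u=R(Du+\lambda\gamma u)$, and

$$\|u\|_{k+1}\le C(\|Du\|_k+\|u\|_k).$$

By Lemma 3 we may replace $\|u\|_k$ here by $\|u\|_{W^{k,1}}$.

Now let $Hu=0$. Step 3 for the constant exponent $q$ and the open mapping theorem give

$$\|u\|_{W^{k+1,q}}\le C(M,k,q)\,\|Du\|_{W^{k,q}}\le C\|Du\|_k.$$

Since $q$ depends only on $p_\pm$, we conclude that $\|u\|_{k+1}\le C\|Du\|_k$ with a constant of the required form. Take $u=Sf$. ∎

By uniqueness, the operators $S$ for different $k$ are restrictions of the one for $k=0$.

## 4. Proof of Theorem 1

Define bounded operators on $X^0$ by

$$P=dS,\qquad Q=\delta S,\qquad\text{so that}\quad I=H+P+Q.$$

In this section $\zeta$ ranges over $W_T^{1,q'}$, which contains $\mathrm{Lip}_T$. Let $g\in X^0$. By (6), the form $d\zeta$ is orthogonal to $Hg$ and $Qg$, and $\delta\zeta$ is orthogonal to $Hg$ and $Pg$. Hence

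$$(Pg,D\zeta)=(Pg,d\zeta)=(g,d\zeta),\qquad (Qg,D\zeta)=(Qg,\delta\zeta)=(g,\delta\zeta).\tag{10}$$

Theorem 2 for the exponent $q'$ gives $L^{q'}=\mathcal H+DW_T^{1,q'}$. Consequently,

$$Hg=0\ \text{ and }\ (g,D\zeta)=0\text{ for all }\zeta\quad\Longrightarrow\quad g=0.\tag{11}$$

**Lemma 6.** *For $u\in X^1_T$ and $v\in X^1$,*

$$P(du+\delta v)=du,\qquad Q(du+\delta v)=\delta v,\qquad Pv=S\delta v.$$

*Proof.* By (6), $H\,du=H\delta v=0$. In particular $HP=HQ=0$. By (10) and (6),

$$(Q\,du,D\zeta)=(du,\delta\zeta)=0,\qquad(P\delta v,D\zeta)=(\delta v,d\zeta)=0.$$

So $Q\,du=P\delta v=0$ by (11), and the first two identities follow from $I=H+P+Q$. For the third,

$$(Pv,D\zeta)=(v,d\zeta)=(\delta v,\zeta)=(DS\delta v,\zeta)=(S\delta v,D\zeta).$$

Apply (11) to $Pv-S\delta v$. ∎

**The solution.** Put $f=\eta-d\psi$. For $h\in\mathcal H$ we have $(f,h)=(\eta,h)-[\psi,h]=0$. So $u=Sf$ satisfies $Du=f$. Define

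$$\boxed{\ \alpha=Q(u+\psi),\qquad\beta=d\varphi+P(u-d\varphi),\qquad\omega=\varphi+S(\alpha+\beta-D\varphi).\ }\tag{12}$$

**Proof of (i).** Theorem 2 with $k=0$ gives $\omega\in\varphi+X_T^1$ and the estimate in (i).

The form $\alpha+\beta-D\varphi$ is the sum of $\beta-d\varphi\in dX^1_T$ and $\alpha-\delta\varphi\in\delta X^1$. Lemma 6 therefore gives $d\omega=\beta$ and $\delta\omega=\alpha$. By (10),

$$(\beta,d\zeta)+(\alpha,\delta\zeta)=(u,d\zeta)+(u+\psi,\delta\zeta)=(u,D\zeta)+(\psi,\delta\zeta)=(f,\zeta)+(\psi,\delta\zeta).\tag{13}$$

This is (3).

**Proof of (ii).** Now $f\in X^s$, so Theorem 2 with $k=s$ gives $u\in X_T^{s+1}$ and $\|u\|_{s+1}\le C\|f\|_s$. Substitute $Q=I-H-P$ and $P=S\delta$ in (12), and use $Hu=0$:

$$\alpha-\psi=u-H\psi-S\delta(u+\psi),\qquad\beta-d\varphi=S\delta(u-d\varphi).$$

By Theorem 2, both $H$ and $S\delta$ map $X^{s+1}$ to $X^{s+1}_T$ with norm at most $C$. This gives $\alpha,\beta\in X^{s+1}$, both estimates, and both boundary conditions in (4).

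We can now integrate by parts in (13), which gives

$$d(\alpha-\psi)+\delta\beta=f,\qquad\text{that is,}\qquad d\alpha+\delta\beta=\eta.$$

Pair the second equation with $d\zeta$ and the first with $\delta\zeta$. Since $\mathbf t\zeta=0$ and $\mathbf t(\alpha-\psi)=0$, (6) gives $(\delta\beta,d\zeta)=0$ and $(d(\alpha-\psi),\delta\zeta)=0$. The last two identities in (4) follow.

**Proof of (iii).** By (ii), $\alpha+\beta-D\varphi$ lies in $X^{s+1}$, with norm at most $C(\|\eta\|_s+\|\varphi\|_{s+2}+\|\psi\|_{s+1})$. Theorem 2 with $k=s+1$, applied in (12), gives $\omega\in X^{s+2}$ and the estimate. Finally,

$$(d\delta+\delta d)\omega=d\alpha+\delta\beta=\eta,\qquad \mathbf t\omega=\mathbf t\varphi,\qquad \mathbf t\delta\omega=\mathbf t\alpha=\mathbf t\psi.$$

This completes the proof of Theorem 1. ∎

## 5. The Hodge decomposition

On a $C^{k+1,1}$ manifold, the Hodge star is an isomorphism of $X^j$ for $j\le k+1$. It exchanges $\mathbf t$ with $\mathbf n$ and, up to signs, $d$ with $\delta$. So Theorems 1 and 2 also give their counterparts for normal boundary conditions. The Hodge decomposition of [BSS] follows as well.

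**Corollary 7.** *Let $M$ be $C^{s+1,1}$. Every $g\in X^s$ can be written as $g=h+da+\delta b$, where $dh=\delta h=0$ in the sense of distributions, and*

$$\mathbf ta=0,\quad\delta a=0,\quad\mathbf nb=0,\quad db=0,\qquad\|h\|_s+\|a\|_{s+1}+\|b\|_{s+1}\le C\|g\|_s.$$

*Proof.* Put $a=SPg\in X_T^{s+1}$. Since $Pg\in dX^1_T$, Lemma 6 gives $da=Pg$ and $\delta a=0$. Thus $g-da=Hg+\delta Sg$ is coclosed.

Apply the same construction to $*g$ and transform back. This gives $b\in X^{s+1}$ with $\mathbf nb=0$ and $db=0$, such that $g-\delta b$ is closed. Then $h=g-da-\delta b$ is both closed and coclosed. The bounds come from Theorem 2. ∎

## References

[AV] M. S. Agranovich and M. I. Vishik, *Elliptic problems with a parameter and parabolic problems of general type*, Russian Math. Surveys 19 (1964), no. 3, 53–157.

[AM] A. Axelsson and A. McIntosh, *Hodge decompositions on weakly Lipschitz domains*, in Advances in Analysis and Geometry, Birkhäuser, 2004.

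[BSS] A. Balci, S. Sil and M. Surnachev, *Hodge decomposition and potentials in variable exponent Lebesgue and Sobolev spaces*, arXiv:2504.20772 (2025).

[CFMP] D. Cruz-Uribe, A. Fiorenza, J. M. Martell and C. Pérez, *The boundedness of classical operators on variable $L^p$ spaces*, Ann. Acad. Sci. Fenn. Math. 31 (2006), 239–264.

[DHHR] L. Diening, P. Harjulehto, P. Hästö and M. Růžička, *Lebesgue and Sobolev Spaces with Variable Exponents*, Lecture Notes in Math. 2017, Springer, 2011.

[DR] L. Diening and M. Růžička, *Calderón–Zygmund operators on generalized Lebesgue spaces $L^{p(\cdot)}$ and problems related to fluid dynamics*, J. Reine Angew. Math. 563 (2003), 197–220; *Integral operators on the halfspace in generalized Lebesgue spaces $L^{p(\cdot)}$, I, II*, J. Math. Anal. Appl. 298 (2004).

[Ga] A. Gaudin, *Hodge decompositions and maximal regularities for Hodge Laplacians in homogeneous function spaces on the half-space*, Ann. H. Lebesgue 7 (2024), 1457–1534.

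[ISS] T. Iwaniec, C. Scott and B. Stroffolini, *Nonlinear Hodge theory on manifolds with boundary*, Ann. Mat. Pura Appl. 177 (1999), 37–115.

[KW] D. S. Kurtz and R. L. Wheeden, *Results on weighted norm inequalities for multipliers*, Trans. Amer. Math. Soc. 255 (1979), 343–362.

[Li] S. Li, *A new proof of the Gaffney's inequality for differential forms on manifolds-with-boundary: the variational approach à la Kozono–Yanagisawa*, arXiv:2011.00933.

[MM] A. McIntosh and S. Monniaux, *Hodge–Dirac, Hodge–Laplacian and Hodge–Stokes operators in $L^p$ spaces on Lipschitz domains*, arXiv:1608.01797.

[Mo] C. B. Morrey, *Multiple Integrals in the Calculus of Variations*, Springer, 1966.

[Sc] G. Schwarz, *Hodge Decomposition: A Method for Solving Boundary Value Problems*, Lecture Notes in Math. 1607, Springer, 1995.

[Si] S. Sil, *Regularity for elliptic systems of differential forms and applications*, Calc. Var. Partial Differential Equations 56 (2017), article 172.
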